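# Interpolants and Separators in Unary Temporal Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** An implication between two temporal formulas has a Craig interpolant exactly when two associated regular languages can be separated by a formula of the logic. For unary temporal logic, whose operators are "next" and "eventually", this is known to be decidable, but the complexity has been open. We determine it over finite words. Without past operators, interpolant existence is EXPTIME-complete and separation of finite automata is P-complete. With past operators, interpolant existence is 2EXPTIME-complete and separation is EXPTIME-complete, even for deterministic automata over two letters. The last two results also hold for two-variable first-order logic with order and successor.

## 1. Introduction

Craig interpolants are used in model checking, knowledge representation and definability theory. An interpolant for an implication $\varphi\to\psi$ is a formula $\chi$ over the shared vocabulary such that $\varphi\to\chi$ and $\chi\to\psi$ are valid. Several standard logics, including linear temporal logic, have valid implications without interpolants. For these logics one asks for an algorithm that decides whether an interpolant exists. This problem can be harder than validity, as it is for the guarded fragment [11].

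The same question arises in formal language theory as the separation problem: given two regular languages, does some language of a fixed class contain the first and avoid the second? Separation is decidable for many classes, but its exact complexity is known for few. It is P-complete for piecewise testable languages [8, 10, 15] and PSPACE-complete for level 3/2 of the Straubing–Thérien hierarchy [17].

Kurucz, Wolter and Zakharyaschev [12] proved that interpolant existence is coNP-complete for linear temporal logic with "eventually" but without "next". In their survey [13] they observe that the problem stays decidable when "next" is added, and they state that its exact complexity is open. Their argument goes through separation by the two-variable logic $\mathrm{FO}^2(<,+1)$, which reduces to separation by $\mathrm{FO}^2(<)$ [16, 18]. The reduction produces an exponentially large alphabet, and the known procedures for $\mathrm{FO}^2(<)$, beginning with [15], are at least exponential in the alphabet. This route therefore takes at least doubly exponential time for separation and triply exponential time for interpolant existence.

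We settle the question over finite words. The logic can be taken with or without past operators, and it is the version with past that corresponds to $\mathrm{FO}^2(<,+1)$. We treat both, and the answers differ by one exponential.

| Logic | Separation of automata | Interpolant existence |
|---|---|---|
| next, eventually | P-complete (Theorem 18) | EXPTIME-complete (Theorem 19) |
| with past operators, or $\mathrm{FO}^2(<,+1)$ | EXPTIME-complete (Theorem 15) | 2EXPTIME-complete (Theorem 19) |

Section 4 describes inseparability as reachability in a graph defined by recursion on subalphabets. The main step of the upper bound is that polynomially many levels of this recursion suffice, although the alphabet is exponential (Lemma 8). For the lower bound, we show that nested loops force the witnesses of inseparability to pass many independent local tests (Lemma 13). Section 7 deals with the logic without past, and Section 8 with interpolants.

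## 2. Preliminaries

We use basic facts about finite automata, finite semigroups and alternating Turing machines. The set of letters occurring in a word $w$ is $\mathrm{alph}(w)$.

**Automata.** We regard two nondeterministic finite automata (NFAs) over $\Sigma$ as one automaton with state set $Q$ and two pairs $(I,F)$ and $(I',F')$ of sets of initial and accepting states. We call this an *instance*, and we write $K$ and $K'$ for the two sets of nonempty words it accepts. The notation $p\xrightarrow{w}q$ means that $w$ labels a path from $p$ to $q$. Deterministic automata (DFAs) may have undefined transitions.

**Temporal logic.** Formulas of $\mathrm{TL}(\mathsf X,\mathsf F)$ are built from letters by Boolean operations and the operators $\mathsf X$ (at the next position) and $\mathsf F$ (now or later). The logic $\mathrm{TL}(\mathsf X,\mathsf Y,\mathsf F,\mathsf P)$ also has their mirror images $\mathsf Y$ and $\mathsf P$. A formula defines the set of nonempty finite words that satisfy it at the first position. For formulas with propositional variables, the letters are the valuations. An implication is *valid* if all nonempty finite words satisfy it.

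**Separability.** Two languages are *separable* by a class if some language of the class contains the first and is disjoint from the second. All our classes are closed under Boolean operations. Hence two finite unions are separable if and only if each member of one is separable from each member of the other.

**Pseudovarieties.** For an idempotent $e$ of a finite monoid $M$, let $M_e$ be the submonoid generated by the factors of $e$. The class $\mathbf L$ of $\mathcal L$-trivial monoids is defined by the condition $M_e e=\{e\}$ for all idempotents $e$. The class $\mathbf{DA}$ is defined by $eM_ee=\{e\}$. For a class $\mathbf V$ of monoids or semigroups, a *$\mathbf V$-language* is a language recognized by a member of $\mathbf V$, and *$\mathbf V$-separable* means separable by such a language.

**Close sequences.** Let $\mathbf V$ be $\mathbf L$ or $\mathbf{DA}$. Two sequences of words $w=(w_k)_{k\ge1}$ and $w'=(w'_k)_{k\ge 1}$ are *close*, written $w\sim w'$, if every morphism $\mu$ into a monoid of $\mathbf V$ satisfies $\mu(w_k)=\mu(w'_k)$ for almost all $k$. Operations on sequences and statements about them are understood termwise. A word is a constant sequence, and $w^\omega$ denotes $(w_k^{k!})_{k\ge1}$.

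We pass to subsequences without comment. Thus any parameter with finitely many possible values, such as $\mathrm{alph}(w_k)$, is assumed to be independent of $k$.

## 3. Relevant results

We recall what we need about the two logics. Both correspond to semidirect products $\mathbf V*\mathbf D$, which we use only through the next three propositions.

**Proposition 1.**

1. A language is definable in $\mathrm{TL}(\mathsf X,\mathsf F)$ if and only if it is recognized by a finite semigroup $S$ with $eSe\in\mathbf L$ for every idempotent $e$ [6]. These semigroups form $\mathbf L*\mathbf D$ [21].
2. The logics $\mathrm{TL}(\mathsf X,\mathsf Y,\mathsf F,\mathsf P)$ and $\mathrm{FO}^2(<,+1)$ both define the $\mathbf{DA}*\mathbf D$-languages, and $\mathrm{FO}^2(<)$ defines the $\mathbf{DA}$-languages [9, 20].

Fix a padding letter $z\in\Sigma$. For $\ell\ge1$, let $\mathrm{win}_\ell(w)$ be the word over the alphabet $\Sigma^{\ell+1}$ that lists the factors of length $\ell+1$ of $z^\ell w$ from left to right. We call these factors *windows*.

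**Proposition 2** ([19, 20]). Languages $K,K'\subseteq\Sigma^+$ are $\mathbf{DA}*\mathbf D$-separable if and only if $\mathrm{win}_\ell(K)$ and $\mathrm{win}_\ell(K')$ are $\mathbf{DA}$-separable for some $\ell$.

This is the wreath product principle. Its usual statement pads with a new symbol and allows tests of suffixes. Neither makes a difference, since $\mathrm{FO}^2(<)$ can identify the first $\ell$ positions and the last position.

Next, let $\alpha\colon\Sigma^+\to S$ be a morphism onto a finite semigroup that recognizes $K$ and $K'$. Let $E$ be the set of idempotents of $S$. Form a new alphabet from the triples $(e,s,f)$ with $e\in E\cup\{\vdash\}$, $s\in S$ and $f\in E\cup\{\dashv\}$. Let $\mathrm{wf}(K)$ consist of the words
$$(\vdash,s_0,e_1)(e_1,s_1,e_2)\cdots(e_r,s_r,\dashv),\qquad r\ge0,$$
such that $s_0e_1s_1\cdots e_rs_r\in\alpha(K)$.

**Proposition 3** (Place and Zeitoun [16, Theorem 4 and Section 6], see also [18]). For $\mathbf V\in\{\mathbf L,\mathbf{DA}\}$, the languages $K$ and $K'$ are $\mathbf V*\mathbf D$-separable if and only if $\mathrm{wf}(K)$ and $\mathrm{wf}(K')$ are $\mathbf V$-separable.

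The following properties of close sequences are standard.

**Lemma 4.** Let $\mathbf V\in\{\mathbf L,\mathbf{DA}\}$.

1. Languages $K$ and $K'$ are $\mathbf V$-inseparable if and only if there are close sequences $w\in K$ and $w'\in K'$.
2. Close sequences have the same alphabet. Closeness is preserved by concatenation and by morphisms.
3. Let $w\sim w'$ contain a letter of a set $\Gamma$. Write $w=uav$ and $w'=u'a'v'$, where $a$ and $a'$ are the last letters from $\Gamma$. Then $a=a'$, $u\sim u'$ and $v\sim v'$. For $\mathbf{DA}$, the same holds for the first letters from $\Gamma$.
4. Let $x\sim x'$ and $y\sim y'$ all have alphabet $B$, and let $u,u'\in B^*$. Then $uy^\omega\sim u'y'^\omega$ for $\mathbf L$, and $x^\omega uy^\omega\sim x'^\omega u'y'^\omega$ for $\mathbf{DA}$.

*Proof.* Inseparability means that $\mu(K)\cap\mu(K')\ne\emptyset$ for every morphism $\mu$ into $\mathbf V$. There are countably many such morphisms and $\mathbf V$ is closed under finite products, which gives (1). Part (2) is immediate, as every set $B^*$ is a $\mathbf V$-language.

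For (3), fix $\mu$. Each of the finitely many languages
$$\mu^{-1}(s)\,a\,\bigl(\mu^{-1}(t)\cap(\Sigma\setminus\Gamma)^*\bigr),\qquad a\in\Gamma,$$
is a $\mathbf V$-language. For $\mathbf L$, its reversal has a DFA with no cycles other than self-loops [4]. For $\mathbf{DA}$, one relativizes two $\mathrm{FO}^2(<)$ sentences to the two sides of the last letter from $\Gamma$. Almost all pairs $w_k,w'_k$ therefore lie in the same one of these languages. The class $\mathbf{DA}$ is closed under reversal, which gives the statement about first letters.

For (4), let $e$ and $f$ be the idempotent images of $x_k^{k!}$ and $y_k^{k!}$ for large $k$, and let $s\in\mu(B^*)$. In $\mathbf L$ we have $sf=f$. In $\mathbf{DA}$ we have $esf=es(fef)=(esfe)f=ef$. ∎

An application of part (3) is called a *cut*.

## 4. Inseparability as a reachability problem

An instance is *typed* if every state has a type and every letter has a source type and a target type, subject to two conditions. Each $a$-transition leads from a state of the source type of $a$ to a state of its target type. All initial states have the same type, and so do all accepting states. The *width* is the largest number of states of one type. The *size* is the number of states plus the number of letters.

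**Lemma 5.** For an instance with $n$ states, the languages $\mathrm{wf}(K)$ and $\mathrm{wf}(K')$ are accepted by a typed instance $\mathcal W$ of width $n$ and size $2^{O(n^2)}$, computable in exponential time.

*Proof.* Let $\alpha(w)=\{(p,q)\mid p\xrightarrow{w}q\}$ and $S=\alpha(\Sigma^+)$, so that $|S|\le2^{n^2}$. Let $\vdash$ and $\dashv$ act as the identity relation. The states of $\mathcal W$ are the pairs $(q,e)$ with $e\in E\cup\{\vdash,\dashv\}$ and $(q,q)\in e$. The type of $(q,e)$ is $e$. The letter $(e,s,f)$ leads from $(p,e)$ to $(q,f)$ if $(p,q)\in esf$. The original initial states are paired with $\vdash$ and the accepting ones with $\dashv$.

A word accepted from $I\times\{\vdash\}$ in $F\times\{\dashv\}$ clearly lies in $\mathrm{wf}(K)$. Conversely, let $e$ be idempotent and $(p,q)\in e$. Since $e=e^{n+2}$, some state $r$ satisfies $(p,r),(r,r),(r,q)\in e$. Choosing such a state for each $e_i$ gives an accepting path for every word of $\mathrm{wf}(K)$. The same applies to $K'$. ∎

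Fix a typed instance over an alphabet $\Sigma$. A *node* is a pair of states of the same type. Let $\sigma=(p,p')$ and $\tau=(q,q')$ be nodes. There is an *$a$-edge* from $\sigma$ to $\tau$ if $p\xrightarrow{a}q$ and $p'\xrightarrow{a}q'$. We write $\sigma\Rightarrow_B\tau$ if $p\xrightarrow{u}q$ and $p'\xrightarrow{u'}q'$ for some $u,u'\in B^*$, which may differ.

We consider graphs on the nodes that consist of letter edges and unlabeled edges called *jumps*. For such a graph $G$, let $\Lambda_G(\sigma)$ be the set of letters on the edges inside the strongly connected component of $\sigma$. We say that $G$ *justifies a $B$-jump* from $\sigma$ to $\tau$ if $\sigma\Rightarrow_B\tau$ and

- $B\subseteq\Lambda_G(\tau)$, in the case $\mathbf V=\mathbf L$;
- $B\subseteq\Lambda_G(\sigma)\cap\Lambda_G(\tau)$, in the case $\mathbf V=\mathbf{DA}$.

An edge from $\sigma$ to $\tau$ is *witnessed over $B$* if $p\xrightarrow{w}q$ and $p'\xrightarrow{w'}q'$ for some close sequences $w,w'\in B^*$.

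**Lemma 6.** If all edges of $G$ are witnessed over $B$, then so is every $B$-jump justified by $G$.

*Proof.* Take a closed walk at $\tau$ that uses an $a$-edge for every $a\in B$. Concatenate the witnesses of its edges, using the pair $a,a$ for these $a$-edges. We obtain close sequences with alphabet exactly $B$ that label cycles at $q$ and $q'$. For $\mathbf{DA}$, do the same at $\sigma$. Now apply Lemma 4(4). ∎

We define graphs $H^-(C)$ and $H(C)$ by induction on $C\subseteq\Sigma$. The graph $H^-(C)$ consists of the $a$-edges for $a\in C$ and the edges of all $H(B)$ with $B\subsetneq C$. The graph $H(C)$ also has all $C$-jumps justified by $H^-(C)$. The next proposition restates the arguments of [1, 2, 15] in the form we need.

**Proposition 7.** The languages of a typed instance are $\mathbf V$-inseparable if and only if $H(\Sigma)$ has a walk from $I\times I'$ to $F\times F'$.

*Proof.* By Lemma 6 and induction, every edge of $H(C)$ is witnessed over $C$. A walk thus yields close sequences in the two languages.

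For the converse, let close sequences $w,w'$ with alphabet $C$ label paths from the two states of a node $\sigma$ to those of a node $\tau$. We show by induction on $|C|$ that $H(C)$ has a walk from $\sigma$ to $\tau$ containing an $a$-edge for every $a\in C$. This is trivial for $C=\emptyset$.

Otherwise, let $a$ be the letter whose last occurrence in $w$ is leftmost. Cutting there gives $w=uav$ and $w'=u'av'$, where $u\sim u'$ and where $v\sim v'$ have alphabet $C\setminus\{a\}$. The states of the two paths just before this $a$ form a node, and so do those just after it. By induction, the suffixes $av$ and $av'$ yield a walk in $H^-(C)$ that ends in $\tau$ and contains every letter of $C$. We call this walk a *round*.

We keep cutting rounds off the remaining prefixes as long as their alphabet is $C$. If the alphabet becomes smaller, the induction hypothesis completes the walk. Otherwise, after boundedly many steps, two rounds start in the same node $\hat\tau$. Then $\Lambda_{H^-(C)}(\hat\tau)=C$, the rounds lead from $\hat\tau$ to $\tau$, and the remaining prefixes lead from $\sigma$ to $\hat\tau$.

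For $\mathbf L$, a $C$-jump from $\sigma$ to $\hat\tau$ finishes the walk. For $\mathbf{DA}$, we cut rounds off the remaining prefixes from the left. Either we obtain a walk from $\sigma$ to $\hat\tau$, or we obtain a walk from $\sigma$ to a node $\hat\sigma$ with $\Lambda_{H^-(C)}(\hat\sigma)=C$ and $\hat\sigma\Rightarrow_C\hat\tau$. In the second case a $C$-jump closes the gap. ∎

## 5. The upper bound on the complexity of separation

In this section and the next, $\mathbf V=\mathbf{DA}$. The recursion defining $H(\Sigma)$ has depth $|\Sigma|$, which is exponential for $\mathcal W$. We show that the depth actually needed depends only on the width.

An edge is *realized* in a graph if the graph has a walk with the same start and end. A set $C\subseteq\Sigma$ is *critical* if some edge of $H(C)$ is not realized in $H^-(C)$. The empty set is not critical.

**Lemma 8.** In a typed instance of width $n$, every chain $C_1\subsetneq\dots\subsetneq C_h$ of critical sets satisfies $h\le n^4$.

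*Proof.* Fix a letter $a\in C_1$, and let $t$ be its source type. For each $i$, take a $C_i$-jump from $\sigma$ to $\tau$ that is not realized in $H^-(C_i)$. The strongly connected components of $\sigma$ and $\tau$ in $H^-(C_i)$ both contain an $a$-edge. They therefore contain nodes $\hat\sigma$ and $\hat\tau$ of type $t$.

The node $\hat\tau$ is reachable from $\hat\sigma$ in $H(C_i)$. It is not reachable from $\hat\sigma$ in $H^-(C_i)$, since otherwise $\tau$ would be reachable from $\sigma$ there. As $H(C_j)\subseteq H^-(C_i)$ for $j<i$, different indices $i$ give different pairs $(\hat\sigma,\hat\tau)$. There are at most $n^4$ pairs of nodes of type $t$. ∎

Let $G_0(C)$ consist of the $a$-edges for $a\in C$. For $d\ge1$, let $G_d(C)$ consist of these edges and, for all $B\subseteq C$, the $B$-jumps justified by $G_{d-1}(B)$. The graph $G_d(C)$ is monotone in $d$ and in $C$.

**Lemma 9.** The languages of a typed instance of width $n$ are $\mathbf{DA}$-inseparable if and only if $G_{n^4}(\Sigma)$ has a walk from $I\times I'$ to $F\times F'$.

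*Proof.* By Lemma 6 and induction on $d$, all edges of $G_d(C)$ are witnessed over $C$. Hence a walk implies inseparability.

Let $h(C)$ be the largest length of a chain of critical subsets of $C$. We show by induction on $|C|$ that every edge of $H(C)$ is realized in $G_{h(C)}(C)$. Together with Proposition 7 and Lemma 8, this proves the converse.

If $C$ is not critical, every edge of $H(C)$ is realized in $H^-(C)$, and the induction hypothesis applies to the edges of that graph. If $C$ is critical, then $h(B)\le h(C)-1$ for all $B\subsetneq C$. So $G_{h(C)-1}(C)$ contains the letter edges of $H^-(C)$ and realizes all its other edges. It therefore justifies every $C$-jump that $H^-(C)$ justifies, and these jumps are edges of $G_{h(C)}(C)$. ∎

It remains to avoid enumerating the sets $B$. As in the algorithms for piecewise testable languages [8, 15], we compute a greatest fixed point.

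**Theorem 10.** Separability of two NFAs by $\mathrm{TL}(\mathsf X,\mathsf Y,\mathsf F,\mathsf P)$ is decidable in time $2^{O(n^6)}$ times a polynomial in the size of the alphabet, where $n$ is the total number of states.

*Proof.* Consider a typed instance of size $N$. To decide whether $G_d(C)$ has a jump from $\sigma$ to $\tau$, put
$$\Phi(B)=\Lambda_{G_{d-1}(B)}(\sigma)\cap\Lambda_{G_{d-1}(B)}(\tau).$$
The map $\Phi$ is monotone and satisfies $\Phi(B)\subseteq B$. Iterating it from $C$ finds its greatest fixed point $B_{\max}\subseteq C$ in at most $N+1$ evaluations. The jump exists if and only if $\sigma\Rightarrow_B\tau$ for some fixed point $B\subseteq C$. This holds if and only if $\sigma\Rightarrow_{B_{\max}}\tau$.

Thus $G_d(C)$ is computed with polynomial work and at most $N^4(N+1)$ recursive calls of depth $d-1$. The total time is $N^{O(d+1)}$. We apply this to $\mathcal W$, with $N=2^{O(n^2)}$ and $d=n^4$. Correctness follows from Propositions 1 and 3 and Lemmas 5 and 9. ∎

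## 6. The lower bound on the complexity of separation

The reduction has two parts. The first encodes an alternating computation by the requirement that two cycles carry the same letters. This technique appears in the P-hardness proof of Holub, Masopust and Thomazo [10]. In our case the letters are windows, so there are exponentially many of them. The second part ensures that the windows describe correct steps of the machine, which a small automaton cannot check by itself.

**The machine.** Fix an alternating one-tape machine with binary branching that halts on all branches. Consider an input on which it uses $m$ cells. Configurations are encoded as usual by words in $\Delta^m$, and $c_0$ is the initial one.

We define partial maps $f_\theta$ on $\Delta^m$. For $a,b\in\{0,1\}$, the *move* $\theta_{ab}$ follows branch $a$ in a universal configuration and branch $b$ in an existential one. It fixes accepting configurations and is undefined on rejecting ones. The move $\rho$ maps every word to $c_0$, and $\iota$ is the identity. Each of these maps is given by local rules: the $j$th letter of $f_\theta(c)$ is a partial function of $\theta$, $j$, and the letters of $c$ at positions $j-1,j,j+1$. Put
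$$\Theta_2=\{\theta_{00},\theta_{01}\},\qquad\Theta_3=\{\theta_{10},\theta_{11}\},\qquad\Theta_4=\{\rho\},\qquad\Theta=\Theta_2\cup\Theta_3\cup\Theta_4 .$$

A nonempty set $W\subseteq\Delta^m$ is *winning* if, for all $c\in W$ and $i\in\{2,3,4\}$, some $\theta\in\Theta_i$ satisfies $f_\theta(c)\in W$. The machine accepts if and only if a winning set exists. Indeed, if it accepts, the reachable configurations from which it accepts form a winning set. Conversely, a winning set contains $c_0$, and it gives existential choices that avoid rejection.

**The languages.** We use the letters of $\Delta$, the moves, four opening brackets $\langle_1,\dots,\langle_4$, two closing brackets $\rangle_0,\rangle_1$, delimiters $\#_0,\dots,\#_m$, and the padding letter $z$. A *marker* is a bracket or an element of $\Theta$. A *segment* is a word of $D=\Delta^m(\iota\Delta^m)^*$. A *block* is a word of one of the languages
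$$B_{\rm l}=\langle_1D\rangle_1\ \cup\ \bigcup_{i=2}^4\langle_i\,D\,\Theta_i\,D\,\rangle_0,\qquad B_{\rm r}=\langle_4D\rangle_0\ \cup\ \bigcup_{i=2}^4\langle_{i-1}\,D\,\Theta_i\,D\,\rangle_1,$$
$$T=\langle_2D\rangle_1,\qquad T'=\langle_3D\rangle_1 .$$
The set of markers in a block determines which of these four languages contains it. A *token* is a block or a delimiter.

A *$j$-error* is a factor $c\,\theta\,c'$, with $c,c'\in\Delta^m$ and $\theta\in\Theta\cup\{\iota\}$, for which the $j$th local rule of $f_\theta$ is undefined on $c$ or does not give the $j$th letter of $c'$. A word is *correct* if it has no $j$-error for any $j$. Let $A_j$ be the set of products of blocks and delimiters $\#_0,\dots,\#_j$ that have no $j$-error. We define
$$K_0=(B_{\rm l}\#_0)^*\,T\#_0\,(B_{\rm r}\#_0)^*,\qquad K'_0=(B_{\rm l}\#_0)^*\,T'\#_0\,(B_{\rm r}\#_0)^*,$$
and, for $j=1,\dots,m$,
$$K_j=(K_{j-1}\#_j)^+\,\#_j\,A_j,\qquad K'_j=(K'_{j-1}\#_j)^+\,\#_0\#_j\,A_j .$$
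Every word of these languages begins with an opening bracket. Finally, $\mathrm{pad}(K)$ is obtained from $K$ by allowing any number of letters $z$ after each token.

**Lemma 11.** The languages $\mathrm{pad}(K_m)$ and $\mathrm{pad}(K'_m)$ have DFAs with $O(m^2)$ states. With states and letters written in binary, their transitions and accepting states are computable in time polynomial in $\log m$ and the length of the input.

*Proof.* A DFA for $\mathrm{pad}(K_0)$ only has to count the letters of a configuration. A DFA for $z^*\mathrm{pad}(A_j)$ also remembers the letters at positions $j-1,j,j+1$ and the letter prescribed for the next configuration. Both have $O(m)$ states.

The DFA for $\mathrm{pad}(K_j)$ consists of the DFAs for $\mathrm{pad}(K_{j-1})$ and $z^*\mathrm{pad}(A_j)$ and one new state. The letter $\#_j$, which the first DFA does not use, leads from its accepting states to the new state. The new state loops under $z$, treats opening brackets as the initial state does, and enters the second DFA under $\#_j$. The accepting states are those of the second DFA. For $K'_j$, one more state handles $\#_0$. A state is thus described by a level $j$, a counter up to $m$, and a constant number of further bits. ∎

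**Lemma 12.** If there is a winning set, then $\mathrm{pad}(K_m)$ and $\mathrm{pad}(K'_m)$ are $\mathbf{DA}*\mathbf D$-inseparable.

*Proof.* Fix $\ell\ge1$. For a product $w$ of tokens, let $\pi(w)$ be obtained by putting $z^\ell$ after each token and applying $\mathrm{win}_\ell$. Then $\pi(uv)=\pi(u)\pi(v)$. By Proposition 2 and Lemma 4(1), it suffices to find, for each $j$, correct sequences $w\in K_j$ and $w'\in K'_j$ with $\pi(w)\sim\pi(w')$.

Let $W$ be winning. For $c\in W$ and $i\in\{2,3,4\}$, choose a move $\theta(c,i)\in\Theta_i$ leading to some $d(c,i)\in W$. Restrict $W$ to the words reachable from $c_0$ by the chosen moves. Then every element of $W$, including $c_0$, is of the form $d(c,i)$. Write $\overline c=c(\iota c)^\ell$, and put
$$x=\prod_{c\in W}\Bigl(\langle_1\overline c\,\rangle_1\#_0\prod_{i=2}^4\langle_i\,\overline c\ \theta(c,i)\ \overline{d(c,i)}\,\rangle_0\#_0\Bigr),$$
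$$y=\prod_{c\in W}\Bigl(\langle_4\overline c\,\rangle_0\#_0\prod_{i=2}^4\langle_{i-1}\,\overline c\ \theta(c,i)\ \overline{d(c,i)}\,\rangle_1\#_0\Bigr).$$
The segments are longer than $\ell$, so no window contains two markers. Hence $\pi(x)$ and $\pi(y)$ have the same alphabet. It consists of the factors of length $\ell+1$ of the words
$$z^\ell\#_0z^\ell,\qquad z^\ell\langle_i\,\overline c,\qquad \overline c\,\rangle_i z^\ell,\qquad \overline c\ \theta(c,i)\ \overline{d(c,i)},$$
for all $c\in W$ and all admissible $i$. This alphabet also contains the letters of $\pi(t\#_0)$ and $\pi(t'\#_0)$, where $t=\langle_2\overline{c_0}\,\rangle_1$ and $t'=\langle_3\overline{c_0}\,\rangle_1$. By Lemma 4(4), the sequences $x^\omega t\#_0y^\omega$ and $x^\omega t'\#_0y^\omega$ serve for $j=0$.

Let $w,w'$ serve for $j-1$, and put $v=w\#_j$ and $v'=w'\#_j$. Both are correct and contain the tokens $\#_0$ and $\#_j$. By Lemma 4(4), the sequences $v^\omega\#_jv^\omega$ and $v'^\omega\#_0\#_jv'^\omega$ serve for $j$. ∎

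For the converse, we define a second coding $\lambda$ of products of tokens. It keeps the delimiters. It replaces each letter of a block by the longest factor of that block that ends at this letter and has length at most $2m+1$. In particular, each $j$-error of $w$ is a letter of $\lambda(w)$. A *$j$-pair* consists of sequences $w\in K_j$ and $w'\in K'_j$ with $\lambda(w)\sim\lambda(w')$.

**Lemma 13.** If $\mathrm{pad}(K_m)$ and $\mathrm{pad}(K'_m)$ are $\mathbf{DA}*\mathbf D$-inseparable, then there is a $0$-pair of correct sequences.

*Proof.* For every padded version $\tilde w$ of $w$, the word $\lambda(w)$ is the image of $\mathrm{win}_{2m}(\tilde w)$ under a fixed morphism. This morphism erases the windows ending in $z$, maps a window ending in a delimiter to that delimiter, and deletes from any other window everything before its last opening bracket, if it has one. By Proposition 2 and Lemma 4, an $m$-pair exists.

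We show that every $j$-pair with $j\ge1$ has factors that form a $(j-1)$-pair without $j$-errors. Passing to factors creates no errors, so $m$ such steps prove the lemma.

If one sequence of the pair has a $j$-error, then so does the other. In that case we cut at the last $j$-error, then at the first $\#_j$ after it, and keep the suffixes. Words of $A_j$ have no $j$-errors, so the last error lies in one of the initial factors from $K_{j-1}$ or $K'_{j-1}$, respectively. Whether or not we had to cut, we now have sequences without $j$-errors in
$$(K_{j-1}\#_j)^*\#_jA_j\qquad\text{and}\qquad(K'_{j-1}\#_j)^*\#_0\#_jA_j$$
whose images under $\lambda$ are close.

We cut them at the first $\#_j$ and keep the prefixes $u\in K_{j-1}\cup\{\varepsilon\}$ and $u'\in K'_{j-1}\cup\{\#_0\}$. Their images are close and so have the same alphabet. The words $\varepsilon$ and $\#_0$ have different alphabets, and neither contains a bracket. Hence $u\in K_{j-1}$ and $u'\in K'_{j-1}$. ∎

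**Lemma 14.** If there is a $0$-pair of correct sequences, then there is a winning set.

*Proof.* Choose such a pair $w,w'$ for which the alphabet $C$ of $\lambda(w)$ is minimal. Write $w=x\,t\#_0\,y$ with $x\in(B_{\rm l}\#_0)^*$, $t\in T$ and $y\in(B_{\rm r}\#_0)^*$.

Let $a\in C\setminus\{\#_0\}$. Cut at the first $a$, and then at the nearest $\#_0$ on each side of it, where there is one. We obtain $w=ub\#_0v$ and $w'=u'b'\#_0v'$, where $b$ and $b'$ are the blocks containing the first $a$, and corresponding parts have close images.

The blocks $b$ and $b'$ have the same markers. Since $w$ has no block from $T'$ and $w'$ has none from $T$, both lie in $B_{\rm l}$ or both lie in $B_{\rm r}$. In the latter case, $u,u'$ would be a correct $0$-pair whose alphabet omits $a$, contrary to minimality. Hence $a$ occurs in $\lambda(x)$. The symmetric argument with the last $a$ shows that $a$ occurs in $\lambda(y)$.

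Fix terms $x$ and $y$ of these sequences. They are nonempty correct words, and their blocks have the same factors of length $m+1$. By correctness, each segment repeats a single word of $\Delta^m$. Let $W$ be the set of the words repeated in the segments of $x$.

Give the markers *left indices* and *right indices* in $\mathbb Z_5$. The left index of $\langle_i$ is $i$, and that of a move in $\Theta$ is $0$. The right index of $\rangle_i$ is $i$, and so is that of a move in $\Theta_i$. For $c\in W$, let $J_{\rm l}$ be the set of left indices of the markers that occur immediately before $c$. Let $J_{\rm r}$ be the set of right indices of the markers that occur immediately after $c$. These sets are nonempty, and they are the same for $x$ and for $y$.

In a block of $B_{\rm l}$, a segment preceded by left index $i$ is followed by right index $i$. In a block of $B_{\rm r}$, it is followed by right index $i+1$. Therefore $J_{\rm l}=J_{\rm r}=J_{\rm l}+1$, which forces $J_{\rm r}=\mathbb Z_5$. So for each $i\in\{2,3,4\}$, the word $x$ has a factor $c\,\theta\,c'$ with $\theta\in\Theta_i$ and $c'\in W$. Correctness gives $c'=f_\theta(c)$. Thus $W$ is winning. ∎

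We can now state the main result on separation.

**Theorem 15.** Separability of two NFAs by $\mathrm{TL}(\mathsf X,\mathsf Y,\mathsf F,\mathsf P)$, or equivalently by $\mathrm{FO}^2(<,+1)$, is EXPTIME-complete. It is EXPTIME-hard already for DFAs over two letters.

*Proof.* The upper bound is Theorem 10. Alternating polynomial space equals EXPTIME [5], and this class is closed under complement. Lemmas 11–14 therefore give hardness for DFAs.

To pass to two letters, number the letters $b_0=z,b_1,\dots,b_r$ and put $h(b_i)=0^i1$. A DFA for $K$ gives a DFA of polynomial size for $h(K)$. If $h(K)$ and $h(K')$ are separable, then so are $K$ and $K'$, by composing the recognizing morphism with $h$.

Conversely, use $1$ as the padding letter for binary words. Given $\ell$, take $\ell'$ large enough. Then $\mathrm{win}_\ell(w)$ is the image of $\mathrm{win}_{\ell'}(h(w))$ under the morphism that erases the windows ending in $0$ and decodes the others. Inverse morphisms preserve $\mathbf{DA}$-languages, so by Proposition 2 a separator of $K$ and $K'$ yields one of $h(K)$ and $h(K')$. ∎

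## 7. Separators without past operators

We now take $\mathbf V=\mathbf L$. A jump then needs a cycle at only one of its ends, so no intersection of alphabets arises. This removes the recursion on subalphabets and allows us to forget the types.

### 7.1. The upper bound

**Lemma 16.** Separability of two NFAs by $\mathrm{TL}(\mathsf X,\mathsf F)$ is in P.

*Proof.* Consider the instance $\mathcal W$ of Lemma 5. Let $H_0$ consist of all letter edges. Let $H_{i+1}$ extend $H_i$ by a jump from $\sigma$ to $\tau$ whenever $\sigma\Rightarrow_B\tau$ for $B=\Lambda_{H_i}(\tau)$. Let $H_\infty$ be the union of these graphs. By induction on $C$, it contains every $H(C)$.

Moreover, every jump of $H_i$ ending in $\tau$ is witnessed over $\Lambda_{H_i}(\tau)$. Indeed, if this holds for $i$, then all edges inside the component of $\tau$ are witnessed over $\Lambda_{H_i}(\tau)$, and Lemma 6 applied to this component gives the statement for $i+1$. By Propositions 3 and 7, the languages are therefore inseparable if and only if $H_\infty$ leads from an initial node to an accepting node. We decide this without constructing $\mathcal W$.

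For tuples $x,y$ of states of the original instance, write $x\to y$ if one nonempty word leads from $x$ to $y$ in every coordinate. Call $x$ *looping* if $x\to x$. Equivalently, some $e\in E$ *loops at* $x$, meaning that $(q,q)\in e$ for all coordinates $q$ of $x$. For tuples of bounded length, these relations are computable in polynomial time.

Let $R$ be the set of looping pairs. The nodes with types in $E$ can be written $(x,e)$, where $x\in R$ and $e$ loops at $x$. The nodes of types $\vdash$ and $\dashv$ lie on no nontrivial cycle and take part in no jump between distinct nodes. There is a letter edge from $(x,e)$ to $(y,f)$ if and only if $x\to y$. In particular, all nodes $(x,e)$ with the same $x$ are strongly connected. Reachability in $H_i$ between nodes with types in $E$ is thus given by a preorder $\preceq_i$ on $R$, and $\preceq_0$ is the relation $\to$.

We compute $\preceq_{i+1}$ from $\preceq_i$. Fix $u=(p,p')$ and $v=(q,q')$ in $R$. Let $Z$ be the equivalence class of $v$ under $\preceq_i$, and let $B$ be the set of letters of the corresponding component. Every letter of $B$ labels an edge from some $(x,e)$ to some $(y,f)$ with $x,y\in Z$. We call $x,y$ a *support* of this letter.

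Define a graph $G_Z$ on the looping tuples $(r,x)\in Q\times Z$. It has two kinds of edges:

- from $(r,x)$ to $(r',y)$ if $(r,x)\to(r',y)$;
- from $(r,x)$ to $(r,y)$ if $(r,x,y)$ is looping.

We claim that $(u,e)\Rightarrow_B(v,f)$ for some $e,f$ if and only if there are $x,x'\in Z$ such that $(u,x,x')$ is looping and $G_Z$ has walks from $(p,x)$ to $(q,v)$ and from $(p',x')$ to $(q',v)$.

Suppose that $(u,e)\Rightarrow_B(v,f)$. Extend both paths by the letter $(f,f,f)$ with support $v,v$, and choose supports for all their other letters. Each transition together with its support gives an edge of the first kind. Consecutive edges are joined by an edge of the second kind, because the idempotent between the two letters loops at all the states involved. Finally, $e$ loops at $u$ and at the starts $x,x'$ of the first supports.

Conversely, consider an edge of $G_Z$ from $(r,x)$ to $(r',y)$, and any idempotents $g$ and $g'$ that loop at its start and its end. Then a word over $B$ leads from $(r,g)$ to $(r',g')$ in $\mathcal W$. For an edge of the first kind given by a word $w$, take $(g,\alpha(w),g')$. For an edge of the second kind, take $(g,h,h)(h,h,g')$, where $h$ loops at $(r,x,y)$. Every vertex of $G_Z$ has a self-loop, so we may assume that both walks are nonempty. Choose an idempotent for every vertex occurrence along them. At both starts use one $e$ that loops at $(u,x,x')$, and at both ends use one $f$ that loops at $v$. This gives $(u,e)\Rightarrow_B(v,f)$ and proves the claim.

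The claim involves tuples of at most six states. Hence $\preceq_{i+1}$, which is the transitive closure of $\preceq_i$ and the pairs $(u,v)$ found in this way, is computable in polynomial time. The preorders reach their limit $\preceq$ after at most $|R|^2$ steps. The languages are inseparable if and only if some $x\in I\times I'$ and $y\in F\times F'$ satisfy $x\to y$, or satisfy $x\to u\preceq v\to y$ for some $u,v\in R$. ∎

### 7.2. The lower bound

A *path system* consists of a set $U$ of facts, an axiom $\top\in U$, a goal $g\in U\setminus\{\top\}$, and rules $(c;a,b)$ that derive $c$ from $a$ and $b$. Deciding whether the goal is derivable is P-complete [7]. With new letters $s$, $s'$ and $\#$, put
$$P=\{\top ss'\#\}\cup\{c\,s\,ab\,\#\mid(c;a,b)\text{ is a rule}\},$$
$$P'=\{\top ss'\#\}\cup\{c\,s'ab\,\#\mid(c;a,b)\text{ is a rule}\}.$$
Let $K$ be the set of words of $P^+$ that begin with $g$, and let $K'=P'^+$. Let $K_z$ and $K'_z$ be obtained by allowing a new letter $z$ to be inserted anywhere. These languages have DFAs whose states store at most two facts and a constant number of further bits.

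**Lemma 17.** The goal is derivable if and only if $K_z$ and $K'_z$ are not separable by $\mathrm{TL}(\mathsf X,\mathsf F)$.

*Proof.* A morphism into $\mathbf L$ that separates $K$ and $K'$ extends, by $z\mapsto1$, to one that separates $K_z$ and $K'_z$. Conversely, let a morphism $\mu$ into $S\in\mathbf L*\mathbf D$ separate $K_z$ and $K'_z$, and let $e$ be the idempotent power of $\mu(z)$. Then $a\mapsto e\mu(a)e$ defines a morphism into $eSe\in\mathbf L$ that separates $K$ and $K'$. So it suffices to consider $\mathbf L$-separability of $K$ and $K'$.

Let $c_1,\dots,c_r=g$ be a derivation, where $c_i$ is obtained by the rule $(c_i;a_i,b_i)$. Put $y_0=y'_0=\top ss'\#$ and define the sequences
$$y_i=c_i\,s\,a_ib_i\#\,y_{i-1}^\omega,\qquad y'_i=c_i\,s'a_ib_i\#\,(y'_{i-1})^\omega .$$
The letters $s,s',a_i,b_i,\#$ all occur in $y_{i-1}$. By Lemma 4 and induction, $y_i\sim y'_i$. Since $y_r\in K$ and $y'_r\in K'$, the languages are inseparable.

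Conversely, let $w\in K$ and $w'\in K'$ be close, and let $c\neq\top$ be a fact occurring in $w$. Suppose that its last occurrence in $w$ is as a premise. Then the last letter from $\{s,s',\#\}$ before it is $s$. By two cuts, the same holds for the last $c$ in $w'$. This is impossible, because every $s$ in $w'$ is immediately followed by $s'$. So the last $c$ is the conclusion of a rule whose premises occur further to the right. Induction on last occurrences, from right to left, shows that all facts in $w$ are derivable. The goal is one of them. ∎

Lemmas 16 and 17 together give the following theorem.

**Theorem 18.** Separability of two NFAs by $\mathrm{TL}(\mathsf X,\mathsf F)$ is P-complete. It is P-hard already for DFAs.

## 8. The complexity of interpolant existence

Validity is in PSPACE for both temporal logics. The results above show that interpolant existence distinguishes them.

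**Theorem 19.** Over finite words, interpolant existence is EXPTIME-complete for $\mathrm{TL}(\mathsf X,\mathsf F)$. It is 2EXPTIME-complete for $\mathrm{TL}(\mathsf X,\mathsf Y,\mathsf F,\mathsf P)$ and for sentences of $\mathrm{FO}^2(<,+1)$.

*Proof.* A formula over the shared variables is an interpolant for $\varphi\to\psi$ exactly when it separates the projections of the languages of $\varphi$ and $\neg\psi$ onto those variables, cf. [13].

*Upper bounds.* For temporal formulas, the tableau construction gives NFAs of exponential size for the two projections [14]. Lemma 16 and Theorem 10 then give the stated bounds.

For $\mathrm{FO}^2(<,+1)$ we use a union of automata, as in [3]. By the Scott normal form, the language of a sentence is a projection of the language of a sentence
$$\forall x\forall y\,\beta_0\wedge\bigwedge_{i\geq 1}\forall x\exists y\,\beta_i$$
with quantifier-free $\beta_i$ and linearly many additional unary predicates. Whether a position $x$ meets these requirements depends only on the letters at $x-1,x,x+1$, the set of letters before $x-1$, and the set of letters after $x+1$.

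Fix the order of the first occurrences and the order of the last occurrences of the letters. There are doubly exponentially many choices. Each of the two sets is then determined by its size. An NFA of exponential size can store three letters and the two sizes, updating the first size and guessing and verifying the second. So each projection is a union of doubly exponentially many languages with NFAs of exponential size. We test all pairs by Theorem 10, in doubly exponential time overall.

*Lower bounds.* Let $A$ be an automaton whose letters and states are bit vectors, and whose initial states, transitions and accepting states are given by Boolean circuits. We use shared variables $\bar x$ for the letter, and private variables $\bar p$ and $\bar q$ for the states before and after it. With further private variables for the gates, the circuits become propositional formulas $\mathit{init}$, $\mathit{step}$ and $\mathit{acc}$ of polynomial size. Writing $\mathsf G$ for $\neg\mathsf F\neg$ and $\mathit{last}$ for $\neg\mathsf X\,\mathit{true}$, put
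$$\varphi_A=\mathit{init}(\bar p)\wedge\mathsf G\Bigl(\mathit{step}(\bar p,\bar x,\bar q)\wedge\bigl(\mathit{last}\to\mathit{acc}(\bar q)\bigr)\wedge\bigl(\neg\mathit{last}\to\textstyle\bigwedge_i(q_i\leftrightarrow\mathsf Xp_i)\bigr)\Bigr).$$
The projection of the language of $\varphi_A$ onto $\bar x$ is the set of nonempty words accepted by $A$. Take two such automata $A$ and $A'$ with disjoint private variables. In either temporal logic, $\varphi_A\to\neg\varphi_{A'}$ has an interpolant if and only if the languages of $A$ and $A'$ are separable in that logic.

For $\mathrm{TL}(\mathsf X,\mathsf F)$, take an alternating machine working in polynomial space. Its configurations and $\top$ are the facts of a path system whose goal is the initial configuration. The rules are $(c;\top,\top)$ for accepting $c$, $(c;a,a)$ for existential $c$ with a successor $a$, and $(c;a,b)$ for universal $c$ with successors $a$ and $b$. The automata of Lemma 17 then have circuits constructible in polynomial time. This proves EXPTIME-hardness.

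For $\mathrm{TL}(\mathsf X,\mathsf Y,\mathsf F,\mathsf P)$, take an alternating machine working in exponential space $m$. Such machines capture 2EXPTIME [5]. By Lemma 11, the DFAs for $\mathrm{pad}(K_m)$ and $\mathrm{pad}(K'_m)$ have circuits constructible in polynomial time. By Lemmas 12–14, an interpolant exists if and only if the machine rejects.

Temporal formulas translate into $\mathrm{FO}^2(<,+1)$ in linear time, and by Proposition 1 the two logics provide the same separators. Hence the lower bound holds for $\mathrm{FO}^2(<,+1)$ too. ∎

In both reductions the two languages are disjoint. The lower bounds therefore hold even when the implication is known to be valid.

## 9. Conclusions

We have determined the complexity of interpolant existence and of separation for unary temporal logic over finite words, with and without past operators. The formulas in our lower bounds use only future operators, so the additional exponential comes entirely from allowing past operators in the interpolant.

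We have not treated infinite words, for which the question of [13] can also be asked. Our algorithms decide whether an interpolant exists but do not construct one, and we leave open how large the smallest interpolant can be.

## References

[1] J. Almeida, J. C. Costa, M. Zeitoun. Pointlike sets with respect to R and J. *J. Pure Appl. Algebra* 212, 2008.

[2] J. Almeida, J. C. Costa, M. Zeitoun. Reducibility of pointlike problems. arXiv:1507.03076.

[3] M. Benedikt, R. Lenhardt, J. Worrell. Two variable vs. linear temporal logic in model checking and games. *Log. Methods Comput. Sci.* 9(2), 2013.

[4] J. A. Brzozowski, F. E. Fich. Languages of R-trivial monoids. *J. Comput. System Sci.* 20, 1980.

[5] A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. *J. ACM* 28, 1981.

[6] J. Cohen, D. Perrin, J.-É. Pin. On the expressive power of temporal logic. *J. Comput. System Sci.* 46, 1993.

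[7] S. A. Cook. An observation on time-storage trade off. *J. Comput. System Sci.* 9, 1974.

[8] W. Czerwiński, W. Martens, T. Masopust. Efficient separability of regular languages by subsequences and suffixes. ICALP 2013.

[9] K. Etessami, M. Y. Vardi, T. Wilke. First-order logic with two variables and unary temporal logic. *Inform. and Comput.* 179, 2002.

[10] Š. Holub, T. Masopust, M. Thomazo. Alternating towers and piecewise testable separators. arXiv preprint, 2014.

[11] J. C. Jung, F. Wolter. Living without Beth and Craig: definitions and interpolants in the guarded and two-variable fragments. LICS 2021.

[12] A. Kurucz, F. Wolter, M. Zakharyaschev. A non-uniform view of Craig interpolation in modal logics with linear frames. arXiv:2312.05929.

[13] A. Kurucz, F. Wolter, M. Zakharyaschev. From interpolating formulas to separating languages and back again. arXiv:2508.12805.

[14] O. Lichtenstein, A. Pnueli, L. Zuck. The glory of the past. Logics of Programs, 1985.

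[15] T. Place, L. van Rooijen, M. Zeitoun. Separating regular languages by piecewise testable and unambiguous languages. MFCS 2013.

[16] T. Place, M. Zeitoun. A transfer theorem for the separation problem. arXiv:1501.00569. Conference version: Separation and the successor relation, STACS 2015.

[17] T. Place, M. Zeitoun. The complexity of separation for levels in concatenation hierarchies. FSTTCS 2018.

[18] B. Steinberg. A delay theorem for pointlikes. *Semigroup Forum* 63, 2001.

[19] H. Straubing. Finite semigroup varieties of the form V∗D. *J. Pure Appl. Algebra* 36, 1985.

[20] D. Thérien, T. Wilke. Over words, two variables are as powerful as one quantifier alternation. STOC 1998.

[21] B. Tilson. Categories as algebra: an essential ingredient in the theory of monoids. *J. Pure Appl. Algebra* 48, 1987.
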